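\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{Oriented Associativity Equations and Arbitrary Conjugate Curvilinear Coordinate Nets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every analytic semi-Hamiltonian system is locally a reduction of the hierarchy attached to a solution of the oriented associativity equations, in general with countably many components. We find when finitely many components suffice, and show that exactly $N(p+1)$ are needed to reproduce all $N$-dimensional conjugate nets up to order $2p$.
\end{abstract}

\tableofcontents

\bigskip

Keywords: oriented associativity equations, conjugate nets, semi-Hamiltonian systems, flat F-manifolds, natural submanifolds

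\section{Introduction}

The \textit{\textbf{oriented associativity equations}} \cite{Dubr,LM}
\begin{equation}
\sum_m\frac{\partial^2c^i}{\partial a^j\partial a^m}\frac{\partial^2c^m}{\partial a^k\partial a^n}
=\sum_m\frac{\partial^2c^i}{\partial a^k\partial a^m}\frac{\partial^2c^m}{\partial a^j\partial a^n}
\label{ori}
\end{equation}
say that the second derivatives of a vector function $c(a)$ define an associative multiplication. Each solution carries a hierarchy of commuting hydrodynamic-type systems, beginning with
\begin{equation}
a^i_{t^k}=\partial_x\frac{\partial c^i}{\partial a^k}.
\label{prim}
\end{equation}

A \textit{conjugate net} of dimension $N\geq2$ is a solution of the Darboux system
\begin{equation}
\partial_l\beta_{jk}=\beta_{jl}\beta_{lk},\qquad j,k,l\text{ distinct},
\label{darb}
\end{equation}
where $\partial_l=\partial/\partial r^l$. This is the compatibility condition of each of the linear systems
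\begin{equation}
\partial_lH_k=\beta_{lk}H_l,\qquad \partial_l\psi_k=\beta_{kl}\psi_l,\qquad l\neq k.
\label{lin}
\end{equation}
Every semi-Hamiltonian system has the form
\begin{equation}
r^i_t=\frac{H_i}{\bar H_i}\,r^i_x,
\label{sh}
\end{equation}
where $H,\bar H$ solve the first system (\ref{lin}) for some net and $\bar H_i\neq0$ (see \cite{Tsar}). The transformations
\begin{equation}
r^i\to R^i(r^i),\qquad H_i\to g_i(r^i)H_i,\qquad
\beta_{ik}\to\frac{g_k}{g_i\,(R^i)'}\,\beta_{ik}
\label{equiv}
\end{equation}
do not change the system, and we call nets related by them \textit{equivalent}.

Pavlov and Sergyeyev \cite{PS} established a correspondence between (\ref{ori}) and the \textit{symmetry consistent} nets, that is, those with $\delta\beta_{jk}=0$, where $\delta=\partial_1+\dots+\partial_N$. Every such net gives a solution of (\ref{ori}). Conversely, for a semisimple solution the flows (\ref{prim}) are semi-Hamiltonian, and their net is equivalent to a symmetry consistent one. These nets depend on $N(N-1)$ functions of one variable, while arbitrary nets depend on $N(N-1)$ functions of two variables. Most semi-Hamiltonian systems therefore lie outside this correspondence.

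Later work has followed two lines. Semisimple solutions of (\ref{ori}), or flat F-manifolds, were described by a Givental-type group action \cite{ABLR} and, in the homogeneous case, by a Riemann--Hilbert--Birkhoff problem \cite{Cotti}. Arbitrary semi-Hamiltonian systems are treated by giving up (\ref{ori}) and allowing a curved connection. This approach of \cite{LPR,LP} now covers non-diagonalizable systems as well \cite{LPG,AL}.

Here we show that (\ref{ori}) itself accounts for all semi-Hamiltonian systems. In a system (\ref{sh}) with $N+m$ components one may set the last $m$ Riemann invariants equal to zero. We call the resulting $N$-component system, and its net, a \textit{reduction}. All functions below are holomorphic germs at the origin.

\medskip
\textbf{Main result}:
\begin{itemize}
\item[(A)] \textit{Every system} (\ref{sh}) \textit{is a reduction of a flow in the hierarchy of a semisimple solution of} (\ref{ori}) \textit{on the space} $\ell^\infty$. \textit{For a generic net no finite-dimensional semisimple solution has this property.}

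\item[(B)] \textit{A semisimple solution with} $N+m$ \textit{components can be used if and only if, for some equivalent net, there are} $m$ \textit{pairs of solutions} $H^\alpha,\psi^\alpha$ \textit{of} (\ref{lin}) \textit{such that}
\begin{equation}
\delta\beta_{jk}+\sum_\alpha\psi^\alpha_jH^\alpha_k=0,\qquad j\neq k.
\label{gauss}
\end{equation}

\item[(C)] \textit{Every} $N$\textit{-dimensional net agrees up to order} $2p$ \textit{inclusive with a reduction of a symmetry consistent net of dimension} $N(p+1)$. \textit{This dimension cannot be lowered for any} $N\geq2$, $p\geq1$.
\end{itemize}
The class treated in \cite{PS} is the case $m=0$ of (B). We also extend the integration by quadratures found there to every $m\leq\infty$ and prove that the resulting series converge.

The closest earlier construction goes in the opposite direction. Strachan \cite{Str} restricted the hierarchies of Frobenius manifolds to natural submanifolds, which include our reductions, and obtained semi-Hamiltonian systems with curved metrics. Relation (\ref{gauss}) is a squared eigenfunction constraint of the kind known in soliton theory \cite{KS}. It is also the counterpart of the Gauss equation in Ferapontov's theory of nonlocal Hamiltonian operators \cite{Fer}. The idea of admitting infinitely many terms comes from that theory, where formal expansions were constructed by Bogdanov and Ferapontov \cite{BF}.

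In Section \textbf{2} we construct symmetry consistent nets of finite or countable dimension from data on the coordinate axes. In Section \textbf{3} we pass from these nets to solutions of (\ref{ori}). Sections \textbf{4}, \textbf{5} and \textbf{6} contain the proofs of (B), (A) and (C), respectively. Section \textbf{7} deals with quadratures, and Section \textbf{8} lists what remains open.

\section{Symmetry Consistent Nets. The Goursat Problem}

We shall use the classical theorem of Darboux \cite[Livre III, Ch.~I]{Darboux}. An $N$-dimensional net exists and is unique when each $\beta_{jk}$ is prescribed arbitrarily on the coordinate plane $(r^j,r^k)$. A solution of either system (\ref{lin}) exists and is unique when its $k$-th component is prescribed arbitrarily on the $r^k$-axis, for each $k$.

Let capital indices run over a finite or countable ordered set. Let $\A$ be the Banach algebra of bounded row vectors, with componentwise product and supremum norm. Let $\B$ be the Banach algebra of matrices with finite norm $\sup_J\sum_I|\beta_{IJ}|$, acting on $\A$ from the right. For $M<\infty$ indices these are just $\C^M$ and the $M\times M$ matrices. We write $e_I$ for the coordinate vectors, $\Delta$ for the derivative along $(1,1,\dots)$, and $dr$ for the diagonal matrix with entries $dr^I$.

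A \textit{symmetry consistent net on} $\A$ is a holomorphic $\B$-valued function $\beta(r)$ with zero diagonal such that, for $I\neq J$ and $v\in\A$,
\begin{equation}
\partial_v\beta_{IJ}=\sum_L(v^L-v^I)\beta_{IL}\beta_{LJ}\qquad\text{whenever }v^I=v^J.
\label{sc}
\end{equation}
In finite dimension this is (\ref{darb}) together with $\Delta\beta=0$. Introduce the 1-forms
\[
\omega_{IJ}=(dr^I-dr^J)\beta_{IJ},\qquad
\theta_{IJ}=d\beta_{IJ}-\sum_L(dr^L-dr^I)\beta_{IL}\beta_{LJ}.
\]
Since $(dr^I-dr^L)\wedge(dr^L-dr^J)=(dr^I-dr^L)\wedge(dr^I-dr^J)$, the curvature $\Omega=d\omega+\omega\wedge\omega$ has the entries
\begin{equation}
\Omega_{IJ}=\theta_{IJ}\wedge(dr^I-dr^J).
\label{curv}
\end{equation}
Thus (\ref{sc}) is equivalent to $\Omega=0$. The first system (\ref{lin}) becomes $\partial_vH_J=\sum_Lv^LH_L\beta_{LJ}$ for all $v$ with $v^J=0$, or equivalently
\begin{equation}
dH=(\Delta H)\,dr+H\omega .
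\label{linA}
\end{equation}

\textbf{Lemma 1}: \textit{Let} $f_{IJ}$ $(I\neq J)$ \textit{and} $f_J$ \textit{be holomorphic in a common disc about zero, with}
\[
\|f\|:=\sup_J\sum_I\sup|f_{IJ}|<\infty,\qquad \sup_J\,\sup|f_J|<\infty .
\]
\textit{There is a unique symmetry consistent net with} $\beta_{IJ}=f_{IJ}$ \textit{on the axis numbered} $\min(I,J)$. \textit{For this net} (\ref{linA}) \textit{has an} $\A$\textit{-valued solution with} $H_J=f_J$ \textit{on the} $r^J$\textit{-axis.}

\textbf{Proof}: We use Darboux's method of successive approximations. For a given pair $I,J$ put $A=\min(I,J)$, $B=\max(I,J)$, $\pi(r)=(r^A-r^B)e_A$ and $u=r-\pi(r)$. Then $u^I=u^J=r^B$, so (\ref{sc}) implies
\begin{equation}
\beta_{IJ}(r)=f_{IJ}(r^A-r^B)+\sum_L(r^L-r^B)\int_0^1(\beta_{IL}\beta_{LJ})(\pi(r)+tu)\,dt .
\label{int}
\end{equation}
This determines the Taylor series of $\beta$ recursively, which proves uniqueness.

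The domain $D=\{\sup_{I,J}|r^I-r^J|<\rho\}$ is convex and is preserved by all the maps $\pi$. Consider families of holomorphic functions $\beta_{IJ}$ on $D$ with $\Delta\beta_{IJ}=0$, normed by $\|\beta\|=\sup_J\sum_I\sup_D|\beta_{IJ}|$. The last term of (\ref{int}) comes from a bilinear map of norm at most $\rho$. For small $\rho$ we have $4\rho\|f\|<1$, and the right-hand side is a contraction of the ball $\|\beta\|\leq2\|f\|$. Its fixed point is a bounded $\B$-valued function with holomorphic entries, hence is holomorphic.

It remains to show that $\Omega=0$. Equation (\ref{int}) gives $\theta_{IJ}(u)=0$ at every point. On a hyperplane $r^I-r^J=\mathrm{const}$, $u$ is the radial field with centre $\pi(r)$. For $v$ tangent to this hyperplane, the homotopy formula and (\ref{curv}) therefore give
\[
\theta_{IJ}\big|_r(v)=\int_0^1t\,d\theta_{IJ}\big|_{\pi(r)+tu}(u,v)\,dt
=\int_0^1t\,d\Omega_{IJ}\big|_{\pi(r)+tu}(u,v,e_I)\,dt .
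\]
Suppose that $\Omega=O(|r|^n)$. The Bianchi identity $d\Omega=\Omega\wedge\omega-\omega\wedge\Omega$ yields $d\Omega=O(|r|^n)$. As $u$ and $\pi(r)$ are linear in $r$, we get $\theta_{IJ}(v)=O(|r|^{n+1})$. By (\ref{curv}) the Taylor term of degree $n$ vanishes in every entry of $\Omega$. By induction, $\Omega=0$.

To construct $H$, add an index $*$ greater than all the others, with $f_{*J}=f_J$ and $f_{J*}=0$. The iterations keep $\beta_{J*}=0$ and leave the old entries unchanged. Equation (\ref{sc}) for $\beta_{*J}$ shows that $H_J=\beta_{*J}|_{r^*=0}$ is the required solution. \fin

\section{Reconstruction of the Displacement Vector}

On $\A$, system (\ref{ori}) means that the product $u\circ w=D^2c(u,w)$ is associative. We call a solution \textit{semisimple} if this algebra is isomorphic to $\A$ at each point. We now put the construction of \cite{PS} in a form valid in countable dimension.

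Let $\beta$ be a symmetry consistent net, and let $\bar H$ solve (\ref{linA}) with $\inf_I|\bar H_I(0)|>0$. Since $\Omega=0$, there is a $\B$-valued function $G$ with
\begin{equation}
dG=G\omega,\qquad G(0)=1 .
\label{G}
\end{equation}
Its rows are the basic solutions of \cite{PS}. For any solution $H$ of (\ref{linA}) define functions $K,a,b,c$, vanishing at the origin, by
\begin{equation}
dK=G\,dr\,G^{-1},\qquad da=\bar H\,dr\,G^{-1},\qquad db=H\,dr\,G^{-1},\qquad dc=da\,K .
\label{rec}
\end{equation}

\textbf{Lemma 2}: \textit{These functions exist,} $a$ \textit{is a local coordinate, and} $c(a)$ \textit{is a semisimple solution of} (\ref{ori}). \textit{The flows} $a_t=b_x$ \textit{commute, include} (\ref{prim}), \textit{and have the diagonal form} $\bar H_Ir^I_t=H_Ir^I_x$.

\textbf{Proof}: We have $dr\wedge dr=0$ and $\omega\wedge dr+dr\wedge\omega=0$. By (\ref{linA}) and (\ref{G}),
\[
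d(H\,dr\,G^{-1})=\big((\Delta H)\,dr\wedge dr+H(\omega\wedge dr+dr\wedge\omega)\big)G^{-1}=0,
\]
and the same holds with $\bar H$ or $G$ in place of $H$. Also $d(da\,K)=-\bar H\,dr\wedge dr\,G^{-1}=0$. So all four forms are closed. The differential of $a$ at the origin is multiplication by $\bar H(0)$, which is invertible.

In the coordinate $a$ we have $Dc(u)=uK$, and the diagonal of $dr(w)$ is $wG/\bar H$. Hence
\[
u\circ w=u\,dK(w)=\frac{(uG)(wG)}{\bar H}\,G^{-1},
\]
so $u\mapsto uG/\bar H$ is an algebra isomorphism onto $\A$. Similarly $Db(w)=(HG^{-1})\circ w$. Thus the Jacobians of any two fluxes $b$ commute, and so do the corresponding conservative flows. If $H$ is the $k$-th row of $G$, then $b=e_kK=\partial c/\partial a^k$. The diagonal form is immediate from (\ref{rec}). \fin

These flows make up the \textit{hierarchy} of $c$.

\section{Reductions. Inverse Construction}

From now on $i,j,k,l\leq N$, the indices $\alpha>N$ label the $m$ additional coordinates, and $S$ is the subspace on which all $r^\alpha$ vanish. The operator $\delta$ involves only $r^1,\dots,r^N$.

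Let $\hat\beta$ be a symmetry consistent net, and put
\begin{equation}
\beta_{jk}=\hat\beta_{jk}|_S,\qquad \psi^\alpha_j=\hat\beta_{j\alpha}|_S,\qquad H^\alpha_k=\hat\beta_{\alpha k}|_S .
\label{restr}
\end{equation}
Taking $v=e_l$ in (\ref{sc}), we see that these functions satisfy (\ref{darb}) and (\ref{lin}). Taking $v=e_1+\dots+e_N$ gives (\ref{gauss}).

Conversely, let $\beta$ be an $N$-dimensional net and let $H^\alpha,\psi^\alpha$ solve (\ref{lin}). If $m=\infty$, assume that on a common polydisc
\begin{equation}
\sup_\alpha\,\sup|\psi^\alpha|<\infty,\qquad \sum_\alpha\sup|H^\alpha|<\infty .
\label{bound}
\end{equation}
Let $f_{jk}$, $f_{j\alpha}$, $f_{\alpha k}$ be the restrictions of $\beta_{jk}$, $\psi^\alpha_j$, $H^\alpha_k$ to the axes numbered $\min(j,k)$, $j$, $k$, respectively. Choose any $f_{\alpha\alpha'}$ allowed by Lemma 1, for instance zero. Denote the resulting net by $\hat\beta$.

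\medskip
\textbf{Lemma 3}: \textit{If} (\ref{gauss}) \textit{holds modulo} $O(|r|^q)$, \textit{then} (\ref{restr}) \textit{holds modulo} $O(|r|^{q+1})$.

\textbf{Proof}: Both sides of (\ref{restr}) satisfy (\ref{darb}) and (\ref{lin}) exactly, and (\ref{gauss}) modulo $O(|r|^q)$. Suppose that all differences between the two sides are $O(|r|^n)$ with $n\leq q$. This is trivially true for $n=0$. Consider their homogeneous parts of degree $n$.

The part belonging to $\beta_{jk}$ is annihilated by $\partial_l$ for $l\neq j,k$, and by $\delta$. So it is a multiple of $(r^j-r^k)^n$. The parts belonging to $\psi^\alpha_k$ and $H^\alpha_k$ are annihilated by $\partial_l$ for $l\neq k$, so they are multiples of $(r^k)^n$. Each part vanishes on the axis carrying its data, hence is zero. This completes the induction. \fin

\textbf{Theorem 1}: \textit{For finite} $m$, \textit{a net} $\beta$ \textit{is a reduction of a symmetry consistent net of dimension} $N+m$ \textit{if and only if} (\ref{gauss}) \textit{holds for some} $m$ \textit{pairs} $H^\alpha,\psi^\alpha$. \textit{The extensions satisfying} (\ref{restr}) \textit{are parametrized by the} $m(m-1)$ \textit{functions} $f_{\alpha\alpha'}$ \textit{of one variable. For} $m=\infty$ \textit{an extension exists whenever} (\ref{gauss}) \textit{and} (\ref{bound}) \textit{hold. In both cases every system} (\ref{sh}) \textit{with the net} $\beta$ \textit{is a reduction of a flow in the hierarchy of a semisimple solution of} (\ref{ori}) \textit{with} $N+m$ \textit{components.}

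\textbf{Proof}: Necessity was shown above. Sufficiency is Lemma 3, applied for all $q$, and the parametrization follows from uniqueness in Lemma 1.

Now extend $H$ and $\bar H$ by Lemma 1. Keep their data on the first $N$ axes, take $\bar H_\alpha=1$ on the other axes, and choose any uniformly bounded data for $H_\alpha$. On $S$ the first $N$ components of the extensions solve (\ref{lin}) with the original data, so they coincide with $H$ and $\bar H$. Lemma 2 gives the required solution and flow. \fin

Together with the converse part of the correspondence of \cite{PS}, quoted in the Introduction, this proves (B).

\medskip
\textbf{Remark}: Symmetry consistent nets are known to be those admitting a local first-order recursion operator (see \cite{Shef}). Condition (\ref{gauss}) is the nonlocal version of this property. For a solution $H$ of (\ref{lin}) put
\[
(\mathcal RH)_k=\delta H_k+\sum_\alpha H^\alpha_k\int\sum_i\psi^\alpha_iH_i\,dr^i ,
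\]
where the integrand is closed by (\ref{lin}). Then, for $j\neq k$,
\[
\partial_j(\mathcal RH)_k-\beta_{jk}(\mathcal RH)_j=\Big(\delta\beta_{jk}+\sum_\alpha\psi^\alpha_jH^\alpha_k\Big)H_j .
\]
So $\mathcal R$ maps solutions to solutions exactly when (\ref{gauss}) holds.

\section{Embedding of an Arbitrary Net}

Let $\beta$ be any $N$-dimensional net. The linearization of (\ref{darb}) is
\begin{equation}
\partial_lw_{jk}=w_{jl}\beta_{lk}+\beta_{jl}w_{lk},\qquad j,k,l\text{ distinct}.
\label{tan}
\end{equation}
It is satisfied by $w=\delta\beta$, and by $w_{jk}=\psi_jH_k$ for any solutions of (\ref{lin}). We shall use the following immediate consequence of (\ref{tan}).
\begin{itemize}
\item[$(\ast)$] If $w=O(|r|^n)$, then the part of degree $n$ of $w_{jk}$ depends only on $r^j$ and $r^k$. In particular, $w=0$ if each $w_{jk}$ vanishes on the plane $(r^j,r^k)$.
\end{itemize}

For $\mu\geq0$ let $\psi^{(j,\mu)}$ and $H^{(j,\mu)}$ be the solutions of (\ref{lin}) whose axis data are $(r^j)^\mu$ in the $j$-th component and zero in the others. For a power series $f=\sum f_{\mathbf n}r^{\mathbf n}$ put $\|f\|_\rho=\sum|f_{\mathbf n}|\rho^{|\mathbf n|}$. For vectors and matrices add the norms of all components. Fix $\rho$ so small that $\|\delta\beta\|_\rho<\infty$ and $\varepsilon:=\rho\|\beta\|_\rho\leq1/4$.

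The solution $\psi=\psi^{(j,\mu)}$ satisfies $\psi=(r^j)^\mu e_j+T\psi$, where
\[
(T\psi)_k=\sum_{l\neq k}r^l\int_0^1(\beta_{kl}\psi_l)\big(tr+(1-t)r^ke_k\big)\,dt .
\]
The operator $T$ has norm at most $\varepsilon$ and raises the order of vanishing. Therefore
\begin{equation}
\psi^{(j,\mu)}=(r^j)^\mu e_j+O(|r|^{\mu+1}),\qquad
\big\|\psi^{(j,\mu)}-(r^j)^\mu e_j\big\|_\rho\leq\frac{\varepsilon\rho^\mu}{1-\varepsilon},
\label{est}
\end{equation}
and the same is true of $H^{(j,\mu)}$. With a matrix of constants $M=(M_{j\mu,k\nu})$ we associate the solution $\langle M\rangle$ of (\ref{tan}) given, whenever the sum converges, by
\[
\langle M\rangle_{il}=\sum_{j,\mu,k,\nu}M_{j\mu,k\nu}\,\psi_i^{(j,\mu)}H_l^{(k,\nu)},\qquad i\neq l .
\]

\textbf{Theorem 2}: \textit{Every net admits an expansion} (\ref{gauss}) \textit{satisfying} (\ref{bound}). \textit{Hence every system} (\ref{sh}) \textit{is a reduction of a flow in the hierarchy of a semisimple solution of} (\ref{ori}) \textit{on} $\ell^\infty$.

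\textbf{Proof}: Let $\mathcal G$ be the Banach space of families
\[
\varphi_{jk}(r^j,r^k)=\sum_{\mu,\nu}M_{j\mu,k\nu}(r^j)^\mu(r^k)^\nu,\qquad j\neq k,
\]
with $\|\varphi\|_\rho<\infty$. Set $M_{j\mu,j\nu}=0$. By (\ref{est}) the series $\langle M\rangle$ converges in norm. Let $\Phi(\varphi)_{il}$ be the restriction of $\langle M\rangle_{il}$ to the plane $(r^i,r^l)$. The leading terms in (\ref{est}) contribute $\varphi$ itself, so
\[
\|\Phi-1\|\leq(1-\varepsilon)^{-2}-1\leq7/9 .
\]
Thus $\Phi$ is invertible on $\mathcal G$. We can choose $\varphi$ so that each entry of $\delta\beta+\langle M\rangle$ vanishes on its plane, and then $\delta\beta+\langle M\rangle=0$ by $(\ast)$.

Enumerate the pairs $(j,\mu)$ by $\alpha$ and put
\[
\psi^\alpha=\rho^{-\mu}\psi^{(j,\mu)},\qquad H^\alpha=\rho^\mu\sum_{k,\nu}M_{j\mu,k\nu}H^{(k,\nu)} .
\]
Then (\ref{gauss}) holds, $\|\psi^\alpha\|_\rho\leq4/3$ and $\sum_\alpha\|H^\alpha\|_\rho\leq\frac43\|\varphi\|_\rho$. This gives (\ref{bound}) on the polydisc of radius $\rho$, and Theorem 1 applies. \fin

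To complete the proof of (A), we show that infinitely many components are needed in general. Identify a net with its data on the coordinate planes.

\medskip
\textbf{Lemma 4}: \textit{The nets equivalent to reductions of finite-dimensional symmetry consistent nets form a meagre subset of} $\mathcal G$.

\textbf{Proof}: Fix $m$. By Theorem 1 we may take $f_{\alpha\alpha'}=0$. By (\ref{int}) and (\ref{equiv}), the $q$-jet of the net is then a rational function of the $q$-jets of the remaining $N(N-1)+2Nm$ functions $f_{IJ}$ and of the $2N$ functions $(R^i)',g_i$. Such jets lie in a variety of dimension at most $(N^2+N+2Nm)(q+1)$. The space of all $q$-jets has dimension $N(N-1)(q+1)(q+2)/2$, which is larger for large $q$. So for each $m$ these nets lie in the zero set of a nonzero polynomial in finitely many Taylor coefficients. This set is closed and nowhere dense. \fin

\section{The Exact Dimension for Finite Jets}

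The proof of Theorem 2 did not use the diagonal blocks $M_{j\mu,j\nu}$. We now use them to lower the rank of $M$. The final step, completion by a Schur complement, is standard (cf.\ \cite{Woe}).

\medskip
\textbf{Theorem 3}: \textit{Let} $p\geq1$. \textit{Every} $N$\textit{-dimensional net coincides modulo} $O(|r|^{2p+1})$ \textit{with a reduction of a symmetry consistent net of dimension} $N(p+1)$. \textit{The characteristic velocities of every system} (\ref{sh}) \textit{coincide modulo} $O(|r|^{2p+2})$ \textit{with those of a reduction of a flow attached to a semisimple solution of} (\ref{ori}) \textit{of that dimension.}

\textbf{Proof}: Consider matrices $M$ with $0\leq\mu,\nu\leq2p-1$. Given a solution $w$ of (\ref{tan}) and arbitrary diagonal blocks, we can choose the remaining entries so that $\langle M\rangle=w+O(|r|^{2p})$. Indeed, start with these entries equal to zero. If the error is $O(|r|^n)$ with $n<2p$, then by $(\ast)$ and (\ref{est}) its part of degree $n$ is removed by the entries with $j\neq k$ and $\mu+\nu=n$.

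Apply this twice. Let $M^0$ correspond to $w=-\delta\beta$ and zero diagonal blocks. Let $M^1$ correspond to $w=0$ and the diagonal blocks with $M^1_{j\mu,j\nu}=1$ for $\mu+\nu=p-1$ and zeros elsewhere. By (\ref{est}), $\psi_i^{(j,\mu)}H_l^{(j,\nu)}=O(|r|^{\mu+\nu+1})$ when $i\neq l$. So the initial error for $M^1$ is $O(|r|^p)$, and $M^1_{j\mu,k\nu}=0$ for $j\neq k$, $\mu+\nu\leq p-1$.

Consider the $Np\times Np$ corner $\mu,\nu<p$ of $M^1$. Its $N\times N$ blocks with fixed $\mu,\nu$ vanish for $\mu+\nu<p-1$ and equal the identity for $\mu+\nu=p-1$. This corner is therefore invertible. For large $s$ so is the corresponding corner $X$ of
\[
M^0+sM^1=\begin{pmatrix}X&Y\\ Y'&W\end{pmatrix}.
\]
Replace $W$ by $Y'X^{-1}Y$ and call the result $M$. Only entries with $\mu,\nu\geq p$ have changed, so $\delta\beta+\langle M\rangle=O(|r|^{2p})$ still holds. Now $\rk M=Np$. Writing $M$ as a sum of $Np$ matrices of rank one, we obtain (\ref{gauss}) modulo $O(|r|^{2p})$ with $m=Np$. Lemma 3 gives the first assertion.

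Extend $H$ and $\bar H$ as in Theorem 1. On $S$ the extensions have the original axis data and solve (\ref{lin}) with coefficients changed by $O(|r|^{2p+1})$. By the induction used in Lemma 3, they differ from $H$ and $\bar H$ by $O(|r|^{2p+2})$. \fin

The lower bound rests on a fact from linear algebra. Let $\sigma$ be a permutation of $\{1,\dots,N\}$ without fixed points, and let a dot denote the standard bilinear form on $\C^m$.

\medskip
\textbf{Lemma 5}: \textit{Let} $P_{j\mu},Q_{k\nu}\in\C^m$, $0\leq\mu,\nu\leq2p-1$. \textit{Suppose that for} $j\neq k$ \textit{and} $\mu+\nu\leq2p-1$
\begin{equation}
P_{j\mu}\cdot Q_{k\nu}\neq0\quad\Longleftrightarrow\quad k=\sigma(j)\ \text{ and }\ \mu+\nu=2p-1 .
\label{pat}
\end{equation}
\textit{Then} $m\geq Np$.

\textbf{Proof}: The matrix of products with $\mu,\nu<p$ is block diagonal, with $p\times p$ blocks $D_j=(P_{j\mu}\cdot Q_{j\nu})$. Let $Z$ be the space of linear relations
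\[
\sum_j\sum_{\mu<p}z_{j\mu}P_{j\mu}=0,\qquad z=(z_1,\dots,z_N),\quad z_j\in\C^p .
\]
Put $d=\dim Z$, and define $d'$ in the same way for the $Q_{k\nu}$. Sylvester's rank inequality gives
\begin{equation}
m\geq(Np-d)+(Np-d')-\sum_j\rk D_j .
\label{syl}
\end{equation}
Pairing a relation with $Q_{j\nu}$, $\nu<p$, gives $z_jD_j=0$. So the image $Z_j$ of the projection $z\mapsto z_j$ has dimension at most $p-\rk D_j$.

Order the positions $(j,\mu)$ first by $\mu$ and then by $j$. Call the last nonzero position of a relation its leading position. If $z$ has leading position $(j,\mu)$, then $z_{\sigma(j)}\neq0$. Otherwise (\ref{pat}) would apply to every term in the pairing of this relation with $Q_{\sigma(j),\,2p-1-\mu}$, and exactly one term would be nonzero.

Choose a basis of $Z$ with distinct leading positions. Let $d_j$ be the number of basis vectors whose leading position has first index $j$. Take a nonzero combination of the basis vectors counted by $d_j$ and $d_{\sigma^{-1}(j)}$. Its leading position has first index $j$ or $\sigma^{-1}(j)$, and in both cases $z_j\neq0$. Since $\sigma^{-1}(j)\neq j$, it follows that $\dim Z_j\geq d_j+d_{\sigma^{-1}(j)}$. Summing over $j$, we obtain
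\[
2d\leq Np-\sum_j\rk D_j .
\]
The same bound holds for $2d'$, with $\sigma^{-1}$ in place of $\sigma$. Hence $d+d'\leq Np-\sum_j\rk D_j$, and (\ref{syl}) gives $m\geq Np$. \fin

\textbf{Theorem 4}: \textit{Let} $\beta$ \textit{be the net whose data on the coordinate planes are}
\begin{equation}
\beta_{j,\sigma(j)}=\sum_{n=0}^p(r^j)^{2n}(r^{\sigma(j)})^{2p-2n},\qquad \beta_{jk}=0\quad\text{for }k\neq\sigma(j).
\label{worst}
\end{equation}
\textit{No net with the same} $2p$\textit{-jet as} $\beta$ \textit{is equivalent to a reduction of a symmetry consistent net of dimension less than} $N(p+1)$.

\textbf{Proof}: By (\ref{darb}), formulas (\ref{worst}) hold in a full neighbourhood of the origin modulo $O(|r|^{2p+1})$. To this order an equivalence (\ref{equiv}) only multiplies each monomial by a nonzero constant. Let $\beta'$ be any net obtained in this way, and suppose that it satisfies (\ref{gauss}) with $m$ terms.

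Since $\beta'=O(|r|^{2p})$, the terms of degree less than $2p$ in $\psi^\alpha_j$ and $H^\alpha_j$ depend only on $r^j$. Let $P_{j\mu},Q_{j\mu}\in\C^m$ be the coefficients of $(r^j)^\mu$ in $(\psi^\alpha_j)_\alpha$ and $(H^\alpha_j)_\alpha$. For $j\neq k$ and $\mu+\nu\leq2p-1$, relation (\ref{gauss}) says that $-P_{j\mu}\cdot Q_{k\nu}$ is the coefficient of $(r^j)^\mu(r^k)^\nu$ in $\delta\beta'_{jk}$.

This coefficient vanishes unless $k=\sigma(j)$ and $\mu+\nu=2p-1$. In that case it comes from the monomials $(r^j)^{\mu+1}(r^k)^\nu$ and $(r^j)^\mu(r^k)^{\nu+1}$. Exactly one of them occurs in (\ref{worst}), so the coefficient is nonzero. Thus (\ref{pat}) holds and $m\geq Np$. \fin

This proves (C). The bound is also sharp for the velocities $v^i=H_i/\bar H_i$. If they are pairwise distinct, their $(2p+1)$-jets determine the $2p$-jet of the net up to equivalence, because $\partial_k\ln\bar H_i=\partial_kv^i/(v^k-v^i)$ and $\beta_{ik}=\partial_i\bar H_k/\bar H_i$.

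\medskip
\textbf{Corollary}: \textit{If} $\beta_{jk}=\beta_{kj}$ \textit{(the Egorov case), the net of dimension} $N(p+1)$ \textit{in Theorem 3 can be chosen symmetric. Then} $c=\nabla F$, \textit{where} $F$ \textit{solves the WDVV equations. For even} $N$ \textit{the dimension is sharp within this class too.}

\textbf{Proof}: Here $\psi^{(j,\mu)}=H^{(j,\mu)}$, and the matrices $M^0,M^1,M$ are symmetric. A complex symmetric matrix of rank $Np$ is a sum of $Np$ matrices $z^{T}z$, so we can take $\psi^\alpha=H^\alpha$. With $f_{\alpha\alpha'}=0$ the data in Lemma 1 are symmetric, and by uniqueness so is $\hat\beta$. Then $\omega$ is skew-symmetric, $GG^T=1$, and the Jacobian $K$ of $c$ is symmetric. Thus $c=\nabla F$, and (\ref{ori}) becomes the WDVV system with the Euclidean metric. For even $N$ take $\sigma$ to be an involution, which makes (\ref{worst}) symmetric. \fin

\textbf{Example}: The net $\beta_{12}=(r^1)^2+(r^2)^2$, $\beta_{21}=0$ is a reduction of the four-dimensional symmetry consistent net whose nonzero coefficients are
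\begin{gather*}
\hat\beta_{12}=(r^1-r^3)^2+(r^2-r^4)^2,\\
\hat\beta_{13}=r^1-r^3,\qquad \hat\beta_{14}=1,\qquad \hat\beta_{32}=-2,\qquad \hat\beta_{42}=-2(r^2-r^4).
\end{gather*}
Three dimensions do not suffice at the origin. The linear part of a product $\psi_1H_2$ vanishing there involves at most one of $r^1,r^2$, whereas $\delta\beta_{12}=2r^1+2r^2$.

\section{Integration of Arbitrary Semi-Hamiltonian Systems}

Take any net together with an expansion (\ref{gauss}), finite or given by Theorem 2. Let $G$ and $K$ belong to its extension. Define
\begin{equation}
V_0=1,\qquad dV_{n+1}=V_n\,dK,\qquad V_{n+1}(0)=0,\qquad U_n=V_nG .
\label{quad}
\end{equation}
The forms $V_n\,dK$ are closed because $dK\wedge dK=0$. We have $dU_{n+1}=U_n\,dr+U_{n+1}\omega$, so $\Delta U_{n+1}=U_n$ and $\xi U_n$ solves (\ref{linA}) for every $\xi\in\A$.

The forms $\omega_{\alpha\alpha'}$ vanish on $S$. Hence $G|_S$ is determined by $\beta,\psi^\alpha,H^\alpha$ alone, and the extension need not be computed. Once this basic set of solutions is known, all $U_n|_S$ follow by quadratures in $r^1,\dots,r^N$.

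\medskip
\textbf{Theorem 5}: \textit{Every solution} $W$ \textit{of the first system} (\ref{lin}) \textit{is given near the origin by a uniformly convergent series}
\[
W_i=\sum_{n=0}^\infty(\xi_nU_n)_i\big|_S,\qquad \xi_n\in\A,\quad i=1,\dots,N .
\]

\textbf{Proof}: Extend $W$ to a solution of (\ref{linA}) by Lemma 1. Since $\Delta\hat\beta=0$, each $\Delta^nW$ is also a solution. So the functions $h_n=(\Delta^nW)G^{-1}$ satisfy $dh_n=h_{n+1}\,dK$. Put $\xi_n=h_n(0)$. Integrating $n$ times along the segment from $0$ to $r$ gives
\[
\Big|h_0(r)-\sum_{s<n}\xi_sV_s(r)\Big|\leq\sup|h_n|\,\frac{(C|r|)^n}{n!}
\]
in a small ball, where $C$ bounds $dK$. Cauchy's inequality gives $\sup|h_n|\leq C'n!\,\rho^{-n}$ there, for some $\rho>0$. The remainder therefore tends to zero uniformly in a smaller ball. \fin

By Tsarev's theorem \cite{Tsar}, if the velocities in (\ref{sh}) are pairwise distinct, every solution with all $r^i_x\neq0$ is locally defined by $x\bar H_i+tH_i=W_i$ for some such $W$. So the hodograph formula
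\[
x\bar H_i+tH_i=\sum_{n=0}^\infty(\xi_nU_n)_i\big|_S,
\]
written in \cite{PS} for $m=0$, describes these solutions for every analytic semi-Hamiltonian system.

\section{Conclusion}

Once reductions are allowed, the oriented associativity equations describe all analytic conjugate nets and all analytic semi-Hamiltonian systems. The number of additional components is the least length of an expansion (\ref{gauss}) among equivalent nets. It is zero for the class of \cite{PS} and infinite for a generic net, and its largest value for $2p$-jets is exactly $Np$.

All our results are local. We have not proved an exact embedding for nets that are only smooth. For jets of odd order $2p+1\geq3$, Theorems 3 and 4 place the optimal dimension between $N(p+1)$ and $N(p+2)$ but do not determine it.

\end{document}
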